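# Electroweak double-box integrals for Møller scattering with unequal boson masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the planar and non-planar double-box integrals for Møller scattering with three exchanged heavy bosons of arbitrary masses. We also compute the double boxes in which a photon or a $Z$-boson connects two exchanged $W$-bosons. All integrals of these four families are given by explicit series, exact in the dimensional regulator. We prove that the series converge to the integrals, at every angle and in every crossing, whenever the centre-of-mass energy is below the lightest non-zero mass.

## 1 Introduction

The parity-violating asymmetry in Møller scattering determines the weak mixing angle far below the electroweak scale [1]. Its prediction requires two-loop electroweak corrections, whose hardest integrals are double boxes. The same integrals enter Bhabha scattering and the Drell–Yan process.

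Schwanemann and Weinzierl [2] derived $\varepsilon$-factorised differential equations for ten families in which three bosons are exchanged, at least one of them a photon. They left open the exchange of three heavy bosons, and the graphs with a photon or a $Z$-boson between two $W$-bosons. Bree, Melnichenko and Weinzierl [3] have since treated three bosons of equal mass, where a genus-two curve and a K3 surface appear. They name the families with two different masses as still missing. Integrals with distinct masses have been evaluated numerically for the Drell–Yan process [4]. Two-loop corrections to the Møller asymmetry at low energies are given in [5,6].

In this paper we treat the families left open in [2,3], with all non-zero masses independent. The result is eq. (18). It holds for all propagator powers and to all orders in $\varepsilon$. For the physical masses it converges for all energies below $m_W$. We also obtain the coefficients of all large logarithms of the scalar ladder integrals, and extend the convergence proof to ladders with any number of loops.

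The individual terms of our series are those of the large-mass expansion, which is known as an asymptotic expansion for off-shell momenta [7]. It was applied to self-energies and vertices with massless thresholds in [8,9]. In [9] convergence below the first massive threshold was assumed and confirmed numerically. What is new here is the all-order form for the on-shell double boxes, and the proof that it equals the integral in a domain whose radius is optimal for the planar ladder. We do not construct an $\varepsilon$-factorised basis, and we report no numerical evaluations.

Section 2 fixes the notation. Section 3 states the result and section 4 proves it. Section 5 treats more loops and higher energies, and section 6 the large logarithms. We conclude in section 7.

## 2 Notation and setup

### 2.1 Kinematics

The four external momenta are light-like and sum to zero. We write $p_{12}=p_1+p_2$, and likewise $a_{123}=a_1+a_2+a_3$ and $\nu_{56}=\nu_5+\nu_6$. The invariants are
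$$s=p_{12}^2,\qquad t=p_{23}^2,\qquad u=p_{13}^2=-s-t. \tag{1}$$
For real $x=(s,t)$ let
$$\|x\|=\max(|s|,|t|,|u|)=\tfrac12(|s|+|t|+|u|).$$
In each physical region this is the squared centre-of-mass energy. Let $m$ be the smallest non-zero internal mass, and set
$$\Sigma=\{\lambda x:\ x\ \text{real},\ \|x\|=1,\ \lambda\in\mathbb C,\ |\lambda|<m^2\}. \tag{2}$$

We call a function of $(s,t)$ *regular* if it is holomorphic in a neighbourhood of $\Sigma$. Its Taylor series, ordered by total degree, then converges on $\Sigma$. By Cauchy's estimate, the remainder after degree $n$ is $O((|\lambda|/r)^{n+1})$ for any $|\lambda|<r<m^2$, uniformly in the angle.

### 2.2 The families of Feynman integrals

We follow the momentum routing of [2], omit the overall normalisation, and put $h=D/2=2-\varepsilon$:
$$I=\int\frac{d^Dk_1}{i\pi^h}\frac{d^Dk_2}{i\pi^h}\prod_{j=1}^7P_j^{-\nu_j},\qquad P_j=m_j^2-q_j^2, \tag{3}$$
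$$(q_1,\dots,q_7)=(k_1-p_1,\ k_1-p_{12},\ k_1,\ k_1+k_2,\ q_5,\ k_2,\ k_2+p_{123}). \tag{4}$$
Here $q_5=k_2+p_{12}$ in the planar case and $q_5=k_1+k_2+p_3$ in the non-planar case. The four families are listed below. Heavy lines have arbitrary positive masses, and the other lines are massless.

| Family | Graph | Heavy lines | Massless cuts | Example |
|---|---|---|---|---|
| $F$ | planar | 1, 4, 7 | $\{2,3\},\{5,6\}$ in $s$ | $WWZ$ exchange |
| $\tilde F$ | non-planar | 1, 4, 7 | $\{2,3\}$ in $s$ | $WWZ$ exchange |
| $G$ | planar | 2, 3, 4, 5, 6 | none | $Z$ between two $W$'s |
| $H$ | planar | 2, 3, 5, 6 | $\{1,4,7\}$ in $t$ | photon between two $W$'s |

It suffices to take positive integers $\nu_j$. Integrals with numerators or missing lines are finite combinations of these in dimensions $D+2n$, with polynomial coefficients [10].

The Schwinger representation is
$$I=\int\prod_j\frac{da_j\,a_j^{\nu_j-1}}{\Gamma(\nu_j)}\;\mathcal U^{-h}e^{-\mathcal M+\Phi},\qquad \mathcal M=\sum_ja_jm_j^2,\qquad \Phi=\frac{s\mathcal F_s+t\mathcal F_t+u\mathcal F_u}{\mathcal U}. \tag{5}$$
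For both graphs $\mathcal F_t=a_1a_4a_7$. The planar graph has $\mathcal F_u=0$ and
$$\mathcal U=a_{123}a_{567}+a_4(a_{123}+a_{567}),\qquad \mathcal F_s=a_2a_3a_{4567}+a_5a_6a_{1234}+a_4(a_2a_6+a_3a_5). \tag{6}$$
The non-planar graph has $\mathcal F_u=a_1a_5a_6$ and
$$\mathcal U=a_{123}a_{4567}+a_{45}a_{67},\qquad \mathcal F_s=a_2a_3a_{4567}+a_2a_4a_6+a_3a_5a_7. \tag{7}$$

The operator $\mathbf j^+$ multiplies by $\nu_j$ and raises $\nu_j$ by one. It inserts $a_j$ into eq. (5). A polynomial in the $a_j$ standing in front of an integral is read with $a_j\to\mathbf j^+$. A subscript on an integral gives half the dimension.

### 2.3 The method of calculation

Below the lightest mass only massless lines can be cut. We compute these cuts and construct a function with the same discontinuity. The difference between the integral and this function has no cut, so it is a convergent Taylor series. This is the reasoning behind the effective-range expansion [11]. Four known integrals serve as building blocks.

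The first is the value $V_h$ of eq. (3) at zero external momenta. Partial fractions reduce it to two-loop vacuum integrals with three propagators. These are known in closed form for all $D$, indices and masses [12].

The second is the one-loop vacuum integral of lines 4 to 7, with lines 5 and 6 massless:
$$v_h=\frac{\Gamma(h-\nu_{56})\Gamma(\nu_{4567}-h)}{\Gamma(h)\Gamma(\nu_{47})}\,(m_7^2)^{h-\nu_{4567}}\,{}_2F_1\!\left(\nu_{4567}-h,\nu_4;\nu_{47};1-\frac{m_4^2}{m_7^2}\right). \tag{8}$$

The third is a massless box with numerators $y=-(k-p_1)^2$ and $y'=-(k+p_4)^2$:
$$Q_h(\alpha,\beta;a,c;s,t)=\int\frac{d^Dk}{i\pi^h}\frac{y^a\,y'^{\,c}}{[-(k-p_{12})^2]^\alpha\,[-k^2]^\beta}. \tag{9}$$
For an integer $a\ge0$, any $c$, and $\rho=\alpha+\beta-a-c$, it equals [13]
$$(-s)^{h-\rho}\sum_{n=0}^a\frac{(-a)_n(-c)_n}{n!}\left(-\frac ts\right)^n\frac{\Gamma(\rho-h+n)\Gamma(h-\rho+\alpha-n)\Gamma(h-\rho+\beta-n)}{\Gamma(\alpha)\Gamma(\beta)\Gamma(2h-\rho)}. \tag{10}$$
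To see this, separate the two monomials of the second graph polynomial by a Mellin–Barnes integral and do the Dirichlet integral. The factor $1/\Gamma(-a)$ removes all residues except those shown.

The fourth is the massless sunrise of lines 1, 4 and 7, times the remaining propagators at zero momentum:
$$\sigma_h=(-t)^{2h-\nu_{147}}\frac{\Gamma(\nu_{147}-2h)}{\Gamma(3h-\nu_{147})}\prod_{j=1,4,7}\frac{\Gamma(h-\nu_j)}{\Gamma(\nu_j)}\prod_{j=2,3,5,6}(m_j^2)^{-\nu_j}. \tag{11}$$

## 3 The integrals

Each family contains the series
$$I_{\rm hard}=\sum_{n\ge0}\frac{(s\mathcal F_s+t\mathcal F_t+u\mathcal F_u)^n}{n!}\,V_{h+n}. \tag{12}$$

For $F$ and $\tilde F$ we need the on-shell one-loop box $K_h(s,t)$ of lines 4 to 7, in which $s$ multiplies $a_5a_6$ and $t$ multiplies $a_4a_7$. We shall show that $K=K^{\rm hard}+K^{\rm soft}$, where
$$\begin{aligned}
K^{\rm hard}_h&=\sum_{n\ge0}\frac{(s\,a_5a_6+t\,a_4a_7)^n}{n!}\,v_{h+n},\\
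K^{\rm soft}_h&=\sum_{a,c\ge0}\binom{-\nu_4}{a}\binom{-\nu_7}{c}\frac{Q_h(\nu_5,\nu_6;a,c;s,t)}{(m_4^2)^{\nu_4+a}(m_7^2)^{\nu_7+c}}.
\end{aligned} \tag{13}$$

Inside the double box, two legs of this box are off shell. We expand its Schwinger representation in their virtualities $P_2$ and $P_3$. For $F$, with $y'=-(k_1+p_4)^2$, this gives
$$X=\sum_{i<\nu_2,\ j<\nu_3}\frac{(-P_2a_4a_5)^i(-P_3a_4a_6)^j}{i!\,j!}\,K_{h+i+j}(s,-y'). \tag{14}$$
For $\tilde F$, with $y'=-(k_1+p_3)^2$, it gives
$$\tilde X=\sum_{i<\nu_2,\ j<\nu_3}\frac{(-P_2a_5a_7)^i(-P_3a_4a_6)^j}{i!\,j!}\,K_{h+i+j}(-y',\,y'-s-P_2-P_3). \tag{15}$$
The omitted terms cancel line 2 or line 3 and do not contribute to the cut $\{2,3\}$. Inserting eq. (13) splits $X$ and $\tilde X$ into hard and soft parts.

Let $\mathcal Q$ be the linear map that acts on series term by term as
$$\mathcal Q\big[y^ay'^{\,c}P_2^iP_3^j\big]=Q_h(\nu_2-i,\nu_3-j;a,c;s,t). \tag{16}$$
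Let $\tilde{\mathcal Q}$ be the same map with $t$ replaced by $u$.

For $H$ we put $\mathcal U_1=\mathcal U-(a_1a_4+a_1a_7+a_4a_7)$ and
$$I_{\rm soft}=\sum_{n,r\ge0}\frac{(-1)^r}{n!\,r!}\,(h+n+t\partial_t)_r\;(s\mathcal F_s)^n\,\mathcal U_1^{\,r}\;\sigma_{h+n+r}. \tag{17}$$

With $T=(m_1^2+y)^{-\nu_1}$ expanded in $y$, **our main result** is
$$\boxed{\begin{aligned}
I^F&=I_{\rm hard}+\mathcal Q[TX^{\rm hard}]+\mathcal Q[TX^{\rm hard}]\big|_{1\leftrightarrow7,\,2\leftrightarrow5,\,3\leftrightarrow6}+\mathcal Q[TX^{\rm soft}],\\
I^{\tilde F}&=I_{\rm hard}+\tilde{\mathcal Q}[T\tilde X^{\rm hard}]+\tilde{\mathcal Q}[T\tilde X^{\rm soft}],\\
I^G&=I_{\rm hard},\\
I^H&=I_{\rm hard}+I_{\rm soft}.
\end{aligned}} \tag{18}$$
The substitution in the first line acts on masses and indices. All series are ordered by total degree in $s$ and $t$, and each degree has finitely many terms.

*For all positive heavy masses, all positive integer indices and generic $D$, the series $I_{\rm hard}$ is regular. Every other term in eq. (18) is a regular function times an integer power of $s$ times $(-s)^{-\varepsilon}$ or $(-s)^{-2\varepsilon}$, with $t$ in place of $s$ for $H$. The series converge to the integrals whenever*
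$$\max(|s|,|t|,|u|)<m^2,$$
*with $s\ne0$ for $F$ and $\tilde F$, and $t\neq0$ for $H$.*

All terms are meromorphic in $\varepsilon$, with poles independent of the kinematics. A Cauchy integral in $\varepsilon$ therefore gives the same statement for every Laurent coefficient. At the MOLLER point $s=0.0112\ {\rm GeV}^2$ of [2], the expansion parameter $s/m_W^2$ is about $1.7\cdot10^{-6}$.

## 4 Convergence of the series

In sections 4.1 and 4.2 we consider any one-particle irreducible $l$-loop graph with four light-like legs and two properties:

- The massless lines contain no loop.
- Every massless cut that separates two legs from the other two lies in the $s$-channel.

This covers our four families, with $s\leftrightarrow t$ for $H$, and the box $K$. We allow complex indices on the heavy lines.

Fix a real $x=(\hat s,\hat t)$ with $\|x\|=1$ and $\hat s>0$, and let $\Phi$ refer to $x$. The integral at $\lambda x$ is then
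$$I(\lambda)\propto\Gamma(\omega)\int\prod_j da_j\,a_j^{\nu_j-1}\,\delta\Big(1-\sum_j a_j\Big)\,\mathcal U^{-h}E^{-\omega},\qquad E=\mathcal M-\lambda\Phi,$$
with $\omega=\sum_j\nu_j-lh$.

### 4.1 Analyticity

We first show that $I(\lambda)$ is holomorphic in the disc $|\lambda|<m^2$ cut along $[0,m^2)$. We also show that it continues across $(0,m^2)$ from either side, holomorphically in both $s$ and $t$.

View the graph as an electrical network with resistances $a_j$ [14]. Then $\partial\Phi/\partial a_j=q_j^2$, where $q_j=\sum_ic_ip_i$ is the current in line $j$. The difference $c_i-c_k$ is the current in that line when a unit current flows from leg $i$ to leg $k$. By Kirchhoff's formula it is a signed sum of distinct monomials of $\mathcal U$, divided by $\mathcal U$. Hence $|c_i-c_k|\le1$, and a common shift puts all $c_i$ in $[0,1]$.

The square $q_j^2$ is affine in each $c_i$. At the corners of the cube it equals $0$, $\hat s$, $\hat t$ or $\hat u$. Therefore
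$$|q_j^2|\le1. \tag{19}$$

Each monomial of $\mathcal F_t$ and $\mathcal F_u$ is a heavy parameter times a monomial of $\mathcal U$. So $\mathcal F_t/\mathcal U$ and $\mathcal F_u/\mathcal U$ are $O(\mathcal M)$. Scaling the heavy parameters to zero and integrating eq. (19) along the way gives
$$|\Phi-\hat sS_0|\le\mathcal M/m^2,\qquad S_0\ge0, \tag{20}$$
where $S_0$ is the limit of $\mathcal F_s/\mathcal U$.

It is enough to establish
$$|E|\ge c\,\mathcal M \tag{21}$$
on the integration contour, with some $c>0$. Indeed, eq. (21) also bounds $|\lambda\hat s|\mathcal F_s/\mathcal U$ by a multiple of $|E|$. Thus $\mathcal U$ and $\mathcal UE$ are each bounded below by a constant times the sum of the moduli of their monomials. This property is stable under small changes of the coefficients. Euler–Mellin integrals of such polynomials are holomorphic in the coefficients and meromorphic in all exponents, with poles independent of the coefficients [15].

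There are three cases.

1. For non-real $\lambda$ we have $|{\rm Im}(E/\lambda)|=|{\rm Im}(1/\lambda)|\,\mathcal M$.

2. For $-m^2<\lambda<0$, eq. (20) gives $E\ge(1-|\lambda|/m^2)\mathcal M$.

3. For $0<\lambda<m^2$ we multiply the heavy parameters by $e^{-i\varphi}$, with $\varphi>0$ small. This is a variant of the usual contour deformation [16]. By Kirchhoff's formula the currents change by $O(\varphi)$, uniformly in the $a_j$. Hence
$$E(\varphi)=E(0)-i\varphi\sum_{j\ \rm heavy}a_j(m_j^2-\lambda q_j^2)+O(\varphi^2\mathcal M). \tag{22}$$
By eq. (19) the sum is at least $(1-\lambda/m^2)\mathcal M$, which proves eq. (21).

In the third case, take $\lambda$ slightly above the axis. Then ${\rm Im}(E/\lambda)\le-c\mathcal M$ at all intermediate angles, so the rotation does not change the integral. It therefore provides the continuation from above. The opposite rotation provides the one from below.

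For small $|\lambda|$ the rotated exponent is
$$E=e^{-i\varphi}\mathcal M-\lambda\hat sS_0+O(|\lambda|\mathcal M).$$
So eq. (21) holds uniformly in a small closed upper half-disc, and likewise in a lower one.

### 4.2 From the discontinuity to the integral

Let $J$ be a finite sum of terms $(-s)^{jh-N}g_j(s,t)$ with $j\ge1$. Here $N$ is a fixed integer, and the $g_j$ are regular and meromorphic in $h$ and the heavy indices. Suppose that
$${\rm Disc}\,I={\rm Disc}\,J\qquad\text{for } 0<s<m^2,\ -s<t<0. \tag{23}$$
We claim that $I_{\rm hard}$ is regular and that $I=I_{\rm hard}+J$.

By section 4.1, both sides of eq. (23) are analytic in $t$ on the interval $\|(s,t)\|<m^2$. So eq. (23) holds on that whole interval. For every direction $x$ with $\hat s>0$, the function $I-J$ is therefore single-valued and holomorphic for $0<|\lambda|<m^2$.

Fix an order $n$. Take ${\rm Re}\,h$ large, and then take the heavy indices large. The massless lines contain no loop, so $\mathcal U$ has a monomial made of heavy parameters only. For each massless line $j$ it also has a monomial equal to $a_j$ times heavy parameters. Consequently the vacuum integral converges absolutely, even with $n$ insertions of $|\Phi|\le\sum_ja_j$.

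The uniform bound at the end of section 4.1 now shows that $I$ is bounded near $\lambda=0$. Moreover $J=o(|\lambda|^n)$. So the singularity of $I-J$ at the origin is removable. We may differentiate eq. (5) under the integral as $\lambda\to0^-$. The Taylor coefficients of $I-J$ up to order $n$ are then those of eq. (12).

The Laurent coefficients of $I-J$ in $\lambda$ are meromorphic in $h$ and the heavy indices. We have identified each of them on an open set, so the identification holds for all parameters.

It remains to include the directions with $\hat s=0$ and a complex neighbourhood of $\Sigma$. The set $\|x\|=1$ is a hexagon, and $\hat s=0$ at two of its vertices. Let $R_n$ be the term of degree $n$ in eq. (12). On any closed part of an edge that avoids these vertices, Cauchy's estimate gives $|R_n|\le Cr^{-n}$ for each $r<m^2$.

By Bernstein's inequality, a polynomial of degree $n$ that is bounded by 1 on $[-1,1]$ is bounded by $|z+\sqrt{z^2-1}|^n$ at $z$, with the branch of modulus at least 1. Let the closed part exhaust the edge. We obtain the same estimate, for each $r<m^2$, on a complex neighbourhood of the whole edge. We also obtain it with some $r>0$ in all complex directions. Thus $I_{\rm hard}$ is regular, and the claim follows.

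### 4.3 The cuts

We use the cutting equation [17]. In the physical $s$-channel region, ${\rm Disc}\,I$ is the sum over cuts of the phase-space integral of the product of the two sides. One side is taken at $s+i0$ and the other at $s-i0$. For $s<m^2$ no heavy line can be cut.

To handle raised indices, give the massless lines small auxiliary masses and differentiate with respect to their squares. These masses also forbid cuts that isolate a single leg. They add only a real term to $E$, so for large ${\rm Re}\,h$ the derivatives have massless limits by dominated convergence. A heavy propagator with a non-integer index is a superposition of propagators with integer index and larger mass. The resulting identity extends to all parameters by analytic continuation.

**Two-particle cuts.** In the centre-of-mass frame, the cut momentum is fixed by a real unit vector $(\kappa_1,\kappa_2,\dots)$. We choose the first axis along the final state and the second in the scattering plane. Then
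$$y'=\frac s2(1\mp\kappa_1),\qquad y=\frac12\left[s-(t-u)\kappa_1-2\sqrt{tu}\,\kappa_2\right], \tag{24}$$
with the lower sign for $\tilde F$.

For complex invariants write $u=-A^2$ and $t=-B^2$, and put $\kappa_1+i\kappa_2=z$ with $|z|\le1$. We have
$$\left|(t-u)\kappa_1+2\sqrt{tu}\,\kappa_2\right|=\tfrac12\left|(A+iB)^2\bar z+(A-iB)^2z\right|\le|t|+|u|.$$
This is the estimate underlying the Lehmann ellipse [18]. On $\Sigma$ it gives
$$|y|\le\tfrac12(|s|+|t|+|u|)<m^2,\qquad 0\le y'/s\le1. \tag{25}$$
So the expansion of a heavy propagator in $y$ or $y'$ converges uniformly on the cut.

With $\kappa_2=\kappa\sqrt{1-\kappa_1^2}$, the angular measure is
$$(1-\kappa_1^2)^{h-2}(1-\kappa^2)^{h-5/2}\,d\kappa_1\,d\kappa.$$
Symmetry in $\kappa$ removes both square roots. The mass derivatives produce finitely many derivatives of the two sides, polynomial factors and powers of $1/s$.

Suppose the integrand is holomorphic near the square $[-1,1]^2$, apart from a factor $y'^{\,h-N}$. The integral then continues meromorphically in $h$, and uniformly convergent series may be integrated term by term. The cut of each monomial is the discontinuity of eq. (9). The ratio of $Q$ to its discontinuity depends only on $h+c$ modulo integers. Hence the series of the $Q$'s converges together with the cut, and it has the form required of $J$.

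**The one-loop box.** Both sides of the cut are heavy propagators. Expanding them gives ${\rm Disc}\,K={\rm Disc}\,K^{\rm soft}$. Section 4.2 then proves eq. (13). It also shows that $K^{\rm hard}$ and $(-s)^{N-h}K^{\rm soft}$ are regular for some integer $N$.

**The family $\tilde F$.** The only cut is $\{2,3\}$, with sides $T$ and $\tilde X$. By eq. (15) we need boxes $K$, and their derivatives, at $(-y',y'-s)$. By eq. (25) this point is $s$ times a real vector of norm 1, so it lies in $\Sigma$.

Thus $\tilde X^{\rm hard}$ is holomorphic on the cut, and $\tilde X^{\rm soft}$ is $y'^{\,h-N}$ times a holomorphic function. The last two terms of $I^{\tilde F}$ in eq. (18) are therefore an admissible $J$ that satisfies eq. (23).

**The family $F$.** On the cut $\{2,3\}$ we need $K$ at $(s,-y')$, which again lies in $\Sigma$. So $\mathcal Q[TX^{\rm hard}]$ and $\mathcal Q[TX^{\rm soft}]$ are admissible. The cut $\{5,6\}$ is the mirror image.

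The two terms with $X^{\rm hard}$ reproduce the parts of the two cuts in which the remaining box is hard. The term $\mathcal Q[TX^{\rm soft}]$ is the integral with all three heavy propagators expanded. It is thus mirror symmetric, and it is a sum of products $b_{23}b_{56}$ of two one-loop tensor bubbles. Now
$${\rm Disc}(b_{23}b_{56})=({\rm Disc}\,b_{23})\,b_{56}(s-i0)+b_{23}(s+i0)\,{\rm Disc}\,b_{56}.$$
These are exactly the parts of the two cuts in which the remaining box is soft. So eq. (23) holds.

**The families $G$ and $H$.** For $G$ there is no massless cut, and $J=0$.

For $H$ the cut is $\{1,4,7\}$ in the $t$-channel. Each heavy line carries the difference between an external momentum and the momentum of line 1 or line 7. Its virtuality is therefore an energy fraction in $[0,1]$ times an expression of the form (24), with $s\leftrightarrow t$ and possibly with the unit vector reversed. So eq. (25) applies to all four heavy propagators.

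Use as variables $q_1^2$, $q_4^2$, $q_7^2$ and the components of $q_1$ and $q_7$ in the space of the external momenta. The measure is the power $h-3$ of the Gram determinant of the transverse components. The cut, including its mass derivatives, integrates powers of this polynomial over a compact semi-algebraic set. Such powers continue meromorphically in $h$ as distributions [19].

We may therefore expand the heavy propagators and integrate term by term. So $J$ is the massless sunrise with the expanded propagators as numerators. In eq. (5) this is the expansion in $a_2,a_3,a_5,a_6$. The identity
$$\partial_{\mathcal U}^r\left(\mathcal U^{-h}e^{t\mathcal F_t/\mathcal U}\right)=(-1)^r(h+t\partial_t)_r\,\mathcal U^{-h-r}e^{t\mathcal F_t/\mathcal U}$$
turns it into eq. (17). This completes the proof of eq. (18).

## 5 More loops and higher energies

### 5.1 Ladders with any number of loops

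Consider the $l$-loop ladder with massless rails and $l+1$ heavy rungs of arbitrary masses. The last two rungs may be crossed. For $-1\le t/s\le0$ we have
$$I=I_{\rm hard}+\sum_{j=1}^l(-s)^{jh-N}g_j(s,t), \tag{26}$$
where all the series converge for $|s|<m^2$. The radius does not depend on $l$. The coefficients of $I_{\rm hard}$ are now $l$-loop vacuum integrals, which we do not evaluate.

The proof is by induction on $l$. Every massless cut passes through two rails. Each side is a shorter ladder at a real angle, or the crossed box of eq. (15). Off-shell derivatives only raise indices and the dimension.

The induction hypothesis and the angular integration of section 4.3 give ${\rm Disc}\,I=\sum_js^{jh-N}\bar g_j$, where the $\bar g_j$ are power series that converge in the stated domain. We set $g_j=-\bar g_j/[2i\sin\pi(jh-N)]$. Section 4.2, restricted to one edge of the hexagon, then gives eq. (26).

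### 5.2 Complex masses and higher energies

We return to two loops. Let $m_j^2=|m_j^2|e^{-i\gamma_j}$, with $|m_j|>m$ and $|\gamma_j|<\pi/8$. Rotate the heavy parameters by $\varphi=\pm\pi/4$.

Then $|\mathcal U|$ is at least $\cos\varphi$ times its unrotated value, so $|c_i-c_k|\le\sqrt2$. From
$$q_j^2=-\sum_{i<k}(c_i-c_k)^2\,p_i\cdot p_k$$
we get $|q_j^2|\le4$. The rotated mass term has an imaginary part of fixed sign and of modulus at least $\sin(\pi/8)\sum_j a_j|m_j^2|$. Since $\sin(\pi/8)>4/11$, eq. (21) holds on the two half-discs $|\lambda|<m^2/11$.

The identities of section 4 thus continue analytically from real to complex masses. So eq. (18) holds for complex masses when $|\lambda|<m^2/11$.

Suppose now that all $\gamma_j>0$. Then ${\rm Im}(E/\lambda)<0$ throughout the sector
$$-\gamma_{\min}<\arg\lambda<\pi-\gamma_{\max},$$
and $I(\lambda)$ is holomorphic there. Let $\alpha$ be the opening angle, and choose $\lambda_0$ on the bisector with $|\lambda_0|<m^2/11$. In the spirit of [20], put
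$$\zeta=\frac{(\lambda/\lambda_0)^{\pi/\alpha}-1}{(\lambda/\lambda_0)^{\pi/\alpha}+1}. \tag{27}$$
This maps the sector onto the unit disc. The Taylor series of $I$ in $\zeta$ therefore converges at every physical energy. Each of its coefficients is a finite combination of derivatives of eq. (18) at $\lambda_0$. For small widths the convergence is slow, and we make no claim about its efficiency.

## 6 Large logarithms

For $F$ and $\tilde F$ with unit indices, the integrals are finite in four dimensions. With $L=\ln(-s)$, eq. (18) takes the form
$$I=f_0+f_1L+f_2L^2,$$
with regular functions $f_j$. Similarly $K=K_0-K_1L$. One Feynman parameter in the cut of $K$ gives
$$K_1=\int_0^1\frac{dz}{M_z^4+sM_z^2-z(1-z)st},\qquad M_z^2=zm_4^2+(1-z)m_7^2. \tag{28}$$

In four dimensions a two-particle cut is $2\pi i$ times the average $\langle\cdots\rangle$ over the unit sphere. Comparing discontinuities gives both logarithms to all powers of $s/m^2$. For $F$, with $K_i=K_i(s,-y')$,
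$$f_2=\langle TK_1\rangle,\qquad f_1=-\langle TK_0\rangle-\langle TK_0\rangle\big|_{m_1\leftrightarrow m_7}. \tag{29}$$
For $\tilde F$, with $K_i=K_i(-y',y'-s)$,
$$f_2=\tfrac12\langle TK_1\rangle,\qquad f_1=-\left\langle T\left(K_0-K_1\ln\frac{y'}s\right)\right\rangle. \tag{30}$$

For $F$, the function $f_2$ is the angular convolution of three heavy propagators. Its average over the scattering angle is therefore
$$\prod_{j=1,4,7}\frac1s\ln\left(1+\frac s{m_j^2}\right).$$
This is singular at $s=-m^2$. Hence the radius $m^2$ in our main result cannot be increased for $F$, whatever the masses.

At leading power, eq. (13) gives $m_4^2m_7^2K=1+\Lambda_{47}-L$, where
$$\Lambda_{ij}=\frac{m_j^2\ln m_i^2-m_i^2\ln m_j^2}{m_j^2-m_i^2}.$$
Up to terms independent of $s$ and power corrections, we find
$$\begin{aligned}
m_1^2m_4^2m_7^2\,I^F&\simeq(L-1-\Lambda_{14})(L-1-\Lambda_{47}),\\
m_1^2m_4^2m_7^2\,I^{\tilde F}&\simeq\tfrac12(L-2-\Lambda_{47})^2.
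\end{aligned} \tag{31}$$

The cancellation of poles provides a check. Multiply the three terms of $I^{\tilde F}$ by $e^{2\gamma_E\varepsilon}m_1^2m_4^2m_7^2$. At leading power their poles are
$$\frac1{2\varepsilon^2}+\frac{1-2\Lambda_{47}}{2\varepsilon},\qquad-\frac1{\varepsilon^2}+\frac{L+\Lambda_{47}-3}{\varepsilon},\qquad\frac1{2\varepsilon^2}+\frac{5-2L}{2\varepsilon}.$$
The first comes from small $k_1$ in the vacuum integral, and the other two from eqs. (8) and (10). Their sum vanishes, as it must.

## 7 Conclusions

We have computed the double-box families with three exchanged heavy bosons of arbitrary masses, and those with a photon or a $Z$-boson between two $W$-bosons. The result is a set of explicit series, exact in $\varepsilon$, which converge in every crossing below the lightest non-zero mass. This covers the whole kinematic range of low-energy Møller scattering. For bosons with non-zero widths, a conformal re-expansion converges at all energies.

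An $\varepsilon$-factorised differential equation for unequal masses remains to be found. It would be the better tool at collider energies, and eq. (18) supplies its boundary values to all orders in $\varepsilon$.

## References

[1] MOLLER Collaboration, arXiv:1411.4088.

[2] N. Schwanemann and S. Weinzierl, *Electroweak double-box integrals for Møller scattering*, arXiv:2412.07522.

[3] I. Bree, D. Melnichenko and S. Weinzierl, *Double box integrals with non-trivial geometries for Drell-Yan, Bhabha and Møller scattering*, arXiv:2612.37484.

[4] J. Usovitsch, arXiv:2612.01580.

[5] L. Chen, J. Erler, A. Freitas and J. Kwak, arXiv:2610.12287.

[6] A. Czarnecki, arXiv:2610.40247.

[7] V. A. Smirnov, Commun. Math. Phys. 134 (1990) 109.

[8] F. A. Berends, A. I. Davydychev, V. A. Smirnov and J. B. Tausk, hep-ph/9410232.

[9] J. Fleischer, V. A. Smirnov and O. V. Tarasov, hep-ph/9605392.

[10] O. V. Tarasov, Phys. Rev. D 54 (1996) 6479.

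[11] H. A. Bethe, Phys. Rev. 76 (1949) 38.

[12] A. I. Davydychev and J. B. Tausk, Nucl. Phys. B 397 (1993) 123.

[13] C. Anastasiou, E. W. N. Glover and C. Oleari, Nucl. Phys. B 565 (2000) 445.

[14] J. D. Bjorken and S. D. Drell, *Relativistic Quantum Fields*, McGraw-Hill (1965), chapter 18.

[15] L. Nilsson and M. Passare, arXiv:1010.5060; C. Berkesch, J. Forsgård and M. Passare, arXiv:1103.6273.

[16] Z. Nagy and D. E. Soper, Phys. Rev. D 74 (2006) 093006.

[17] R. E. Cutkosky, J. Math. Phys. 1 (1960) 429; M. Veltman, Physica 29 (1963) 186; G. 't Hooft and M. Veltman, Nucl. Phys. B 44 (1972) 189.

[18] H. Lehmann, Nuovo Cim. 10 (1958) 579.

[19] M. F. Atiyah, Commun. Pure Appl. Math. 23 (1970) 145.

[20] J. Fleischer and O. V. Tarasov, Z. Phys. C 64 (1994) 413.
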